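\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\dV}{d_{\rm V}}
\newcommand{\dR}{d_{\rm R}}

\begin{document}

\title{Approximate closure of the $q$-Gamma law under aggregation in mixed Feller diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feller diffusion with a Gamma-distributed inverse scale has a $q$-Gamma
marginal law, and sums of consecutive values have been observed to keep
roughly the same form. We determine the exact order of the deviation. Let $N$
be the number of added values, $\Theta$ their one-step correlation, $\beta$ the
shape parameter of the diffusion and $L=N(1-\Theta)$. We prove that the
distance from the law of the sum to the whole three-parameter $q$-Gamma family
lies between two constant multiples of
$\Theta\min\{L^{\min(\beta,1)},L^{-2}\}$, uniformly in $N\ge2$ and
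$0\le\Theta\le1$. An explicit $q$-Gamma law attains this order in Kolmogorov
distance, in total variation and in the relative error of all exceedance
probabilities. For the first two we give non-asymptotic bounds whose constants
are exact as $L\to\infty$. A density with a single hypergeometric factor
reduces the error to $O(L^{-4})$. The bounds are evaluated at published
parameters for stock traded volume.
\end{abstract}

\section{Introduction}

Heavy tails in non-equilibrium systems can often be traced to a parameter that
varies slowly compared with the local dynamics. This is the idea behind
statistical mixing, or superstatistics~\cite{bc}. Measurements, however, are
usually accumulated over a window chosen by the observer. A distribution
obtained by mixing is therefore most useful if its form survives a change of
window.

We study this question for Feller diffusion~\cite{feller},
\begin{equation}
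dx=-\gamma(x-\theta)\,dt+\delta\sqrt{x}\,dW_t ,\qquad x\ge0, \label{sde}
\end{equation}
a standard model of interest rates and volatility~\cite{cir,heston}. Mixing
turns its stationary Gamma law into a $q$-Gamma law, that is, a rescaled $F$
distribution. Anteneodo and Duarte Queir\'os~\cite{aq} used this mechanism to
explain why $q$-Gamma laws fit traded volume at many time scales. They found
the probability density function (PDF) of the sum of two consecutive values,
and showed that the sum of $N$ values is exactly $q$-Gamma in the limits of
zero and full correlation. Their central conclusion, that the form is
approximately preserved between these limits, rested on asymptotic exponents
and simulations, with no error estimate.

Several related results are known. Without mixing, Kotz and Adams~\cite{ka}
derived the law of a sum of exponentially correlated Gamma variables and
compared it with a Gamma approximation; see also~\cite{mos,aak}. After mixing
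one obtains a generalized $F$ distribution, for which series with truncation
bounds are available~\cite{dr}. Replacing a weighted Gamma sum by one Gamma
variable with the same mean and variance is the method of Satterthwaite and
Box~\cite{sat,box}. Moment matching has also been used for sums of independent
$F$ variables~\cite{du}.

Rigorous rates are more recent. Azmoodeh, Eichelsbacher and Knichel~\cite{aek}
found optimal rates towards a fixed Gamma law in a smooth metric. The closest
work we know is that of Bailly, Rapin, Swan and von Sachs~\cite{brsv}, who bound
the Satterthwaite error by Stein's method. For our unmixed sum, normalized to
unit mean and at fixed correlation, their Theorem~3.1 gives the orders
$N^{-1/4}$ in Kolmogorov distance, $N^{-1}$ in Wasserstein distance and
$N^{-3/2}$ for test functions with bounded second derivative. These works
concern one prescribed approximant. They do not say how well a $q$-Gamma law
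can do when all its parameters are fitted, as they are in practice.

Here we answer that question, up to constant factors, for every window and
every correlation. The result is Eq.~(\ref{main}). At fixed correlation the
error is of order $N^{-2}$, and no choice of the three parameters improves
this order. For short windows the exponent changes at the threshold where the
origin becomes accessible to the diffusion.

We begin with the primary process and derive an exact formula for the deviation
of its sums from the Gamma law. We then introduce mixing and obtain the upper
bounds, the matching lower bound and a more accurate hypergeometric
approximation. Lastly, we evaluate the bounds for traded volume.

\section{Primary process}

We sample the stationary solution of Eq.~(\ref{sde}) at intervals $\Delta t$
and put
\[
\beta=\frac{2\gamma\theta}{\delta^2},\qquad B_0=\frac{\delta^2}{2\gamma},\qquad
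\Theta=e^{-\gamma\Delta t},\qquad B=B_0(1-\Theta).
\]
Feller's propagator~\cite{feller} has the Laplace transform
\begin{equation}
\av{e^{-wx_{i+1}}\,|\,x_i}=(1+Bw)^{-\beta}
\exp\Bigl(-\frac{\Theta wx_i}{1+Bw}\Bigr). \label{prop}
\end{equation}
Its stationary law is that of $B_0G_\beta$, where $G_r$ denotes a Gamma
variable of shape $r$ and unit scale. We write $Y_b=bG_{1/b}$ for the Gamma
variable of mean $1$ and variance $b$, with $Y_0=1$. Different Gamma variables
in one expression are always independent.

Unless stated otherwise, $N\ge2$ and $0<\Theta<1$. The letter $C$ stands for
positive constants that do not depend on $N$ or $\Theta$, and $f\asymp g$ means
$C^{-1}g\le f\le Cg$. The effective length of the window is
\[
L=N(1-\Theta).
\]

\subsection{Aggregation}

Let $X=x_1+\dots+x_N$. Its law is classical~\cite{ka,aak}, and we recall a
short derivation. Integrating out $x_N,\dots,x_1$ with Eq.~(\ref{prop}) shows
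that $\av{e^{-wX}}$ is the power $-\beta$ of a function of $(w,B_0,\Theta,N)$
alone. To identify this function take $\beta=1/2$. Then Eq.~(\ref{prop}) is
satisfied by $x_i=B_0Z_i^2$, where $Z_i$ is the centered Gaussian Markov chain
with covariance $R/2$ and $R_{ij}=\Theta^{|i-j|/2}$. A Gaussian integral now
gives, for every $\beta$,
\[
\av{e^{-wX}}=\det(I+wB_0R)^{-\beta}.
\]
Let $p_1\ge\dots\ge p_N>0$ be the eigenvalues of $R/N$, which add up to $1$.
Then, in law,
\begin{equation}
X=N\beta B_0\,S,\qquad S=\sum_{k=1}^N a_kG^{(k)}_\beta,\qquad a_k=p_k/\beta .
\label{S}
\end{equation}
The absolute row sums of $R$ and of its tridiagonal inverse are at most
$(1+\sqrt\Theta)/(1-\sqrt\Theta)$. Hence
\begin{equation}
\frac{1-\sqrt\Theta}{1+\sqrt\Theta}\le Np_k\le
\frac{1+\sqrt\Theta}{1-\sqrt\Theta},\qquad a_1\le\frac{4}{\beta L}.
\label{eig}
\end{equation}

\subsection{Moments}

The $j$th cumulant of $S$ is
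$(j-1)!\sum_kp_ka_k^{j-1}\le(j-1)!\,\beta^{1-j}$. Thus $\av S=1$, and each
positive moment of $S$ is bounded uniformly in $N$ and $\Theta$. Define
\begin{equation}
b=\frac1\nu=\sum_kp_ka_k,\qquad \sigma^2=\sum_kp_k(a_k-b)^2 .
\end{equation}
The variables $S$ and $Y_b$ have the same mean and variance, while their third
cumulants differ by $2\sigma^2$.

In terms of $t_j={\rm tr}\,R^j$ we have $\beta b=t_2/N^2$ and
$\beta^2\sigma^2=(Nt_3-t_2^2)/N^4$. A product $R_{ij}R_{jk}R_{ki}$ equals
$\Theta^m$, where $m$ is the range of $\{i,j,k\}$, and there are $6m(N-m)$
ordered triples of range $m\ge1$. Therefore
\begin{equation}
t_2=N+2\sum_{m=1}^{N-1}(N-m)\Theta^m,\qquad
t_3=N+6\sum_{m=1}^{N-1}m(N-m)\Theta^m. \label{traces}
\end{equation}
Summing, with $u=1-\Theta^N$, we find
\begin{align}
\beta b&=\frac{(1+\Theta)L-2\Theta u}{L^2}, \label{b}\\
\beta^2\sigma^2&=\frac{2\Theta}{L^4}
\Bigl[(1+3\Theta^N)L^2-(1+\Theta)uL-2\Theta u^2\Bigr]. \label{sigma}
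\end{align}
The arithmetic--geometric mean inequality gives $u\ge L\Theta^{(N-1)/2}$, so
$(1+\Theta)uL+2\Theta u^2\ge3\Theta^NL^2$. Since also $\beta b=\sum p_k^2\le1$,
\begin{equation}
\sigma^2\le\frac{2\Theta}{\beta^2L^2},\qquad
\nu\ge\max\Bigl\{\beta,\frac{\beta L}{1+\Theta}\Bigr\}. \label{simple}
\end{equation}
By Eq.~(\ref{sigma}), the ratio of the two sides of the first inequality tends
to $1$ as $L\to\infty$, uniformly in $\Theta$. For short windows we use instead
$\sum p_k^2=t_2/N^2\ge\Theta^N\ge1-L$, which gives
\begin{equation}
\beta^2\sigma^2=\sum p_k^3-\Bigl(\sum p_k^2\Bigr)^2\le1-\sum p_k^2\le L .
\label{short}
\end{equation}

These estimates can be reversed. If $L\ge4$, the bracket in Eq.~(\ref{sigma})
is at least $L^2-2L-2\ge3L^2/8$. If $L\le4$, expand
$Nt_3-t_2^2=\sum_{m\ge1}e_m\Theta^m$. From Eq.~(\ref{traces}),
\[
e_m=2m\Bigl[N(N-m)-\frac{m^2-1}{3}\Bigr]\quad(m<N),\qquad e_m\le0\quad(m\ge N).
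\]
The $e_m$ change sign once, from positive to negative, and setting $\Theta=1$
shows that their sum is zero. Their partial sums are therefore nonnegative.
Moreover $e_m\ge5mN^2/6$ for $m\le N/2$. Summation by parts yields
\[
\beta^2\sigma^2\ge\frac{5(1-\Theta)}{12N^2}\sum_{1\le j\le N/2}j(j+1)\Theta^j .
\]
For $\Theta\ge1/2$ we have $\Theta^j\ge e^{-L}\ge e^{-4}$ in this sum, which is
then at least $e^{-4}N^3/24$. For $\Theta<1/2$ we have $N<8$ and keep only the
term $j=1$. In both cases $\sigma^2\ge\Theta L/C$. Since $L\le1$ implies
$\Theta\ge1/2$, the bounds combine into
\begin{equation}
\sigma^2\asymp\Theta\min\{L,L^{-2}\}. \label{order}
\end{equation}

\subsection{Deviation from the Gamma law}
\label{dev}

Write $\av{e^{-wS}}=e^{-\Phi_S(w)}$ and $\av{e^{-wY_b}}=e^{-\Phi_b(w)}$, so that
\[
\Phi_S(w)=\int_0^w\sum_k\frac{p_k\,dv}{1+a_kv},\qquad
\Phi_b(w)=\int_0^w\frac{dv}{1+bv}.
\]
Expand $1/(1+av)$ to first order about $a=b$, keeping the exact remainder. The
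linear term averages to zero, and
\begin{equation}
D(w)\equiv\Phi_S-\Phi_b=\int_0^w\sum_k
\frac{p_k(a_k-b)^2\,v^2\,dv}{(1+bv)^2(1+a_kv)}\ \ge0. \label{D}
\end{equation}
Because $b\le1/\beta$, it follows that
\begin{equation}
e^{-\Phi_S}\le e^{-\Phi_b}\le(1+w/\beta)^{-\beta}. \label{lap}
\end{equation}

Let $A$ take the value $a_k$ with probability $p_k(a_k-b)^2/\sigma^2$, let $U$
have density $3v^2$ on $(0,1)$, and let $T$ be uniform on $(0,1)$. Let $S_t$ be
a sum of Gamma variables with Laplace exponent $t\Phi_S+(1-t)\Phi_b$. With all
these ingredients independent, put
\[
\xi=S_T+U\,(bG_2+AG_1).
\]
The cumulants of $S_t$ obey the same bounds as those of $S$, and
$A,b\le1/\beta$. Hence each positive moment of $\xi$ is uniformly bounded.
Equation~(\ref{D}) says that
$D=\frac13\sigma^2w^3\langle e^{-wU(bG_2+AG_1)}\rangle$, and so
\begin{equation}
e^{-\Phi_b}-e^{-\Phi_S}=D\int_0^1e^{-\Phi_b-tD}\,dt
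=\frac{\sigma^2}{3}\,w^3\av{e^{-w\xi}}. \label{lapid}
\end{equation}
Dividing by $w$ and integrating, we get
\begin{equation}
\av{\xi^{-3}}\le\frac{3}{2\sigma^2}\int_0^\infty
e^{-\Phi_b}\min\{1,D\}\,\frac{dw}{w}<\infty . \label{neg}
\end{equation}

Next divide Eq.~(\ref{lapid}) by $w^3$ and invert the transform. This shows
that $\frac12\av{(y-Y_b)_+^2-(y-S)_+^2}$ is $\sigma^2/3$ times the density of
$\xi$ at $y$. A compactly supported $f\in C^3(0,\infty)$ satisfies
$f(s)=-\frac12\int f'''(y)(y-s)_+^2\,dy$. Consequently
\begin{equation}
\av{f(S)}-\av{f(Y_b)}=\frac{\sigma^2}{3}\av{f'''(\xi)}. \label{id}
\end{equation}
This identity extends to every $f\in C^3(0,\infty)$ for which
$s^jf^{(j)}(s)$, $0\le j\le3$, is bounded by a polynomial in $s$. To see this,
multiply $f$ by $\chi(n^{-1}\ln s)$, where $\chi$ is a smooth cutoff equal to
$1$ near $0$. Then let $n\to\infty$, using Eq.~(\ref{neg}) and dominated
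convergence. Representations of this type are familiar from higher-order convex
orderings~\cite{dls}. The explicit form of $\xi$ is what allows us to control
the remainder uniformly.

For $\nu>1$, drop the factor $1+a_kv$ in Eq.~(\ref{D}) and put $z=bw$ in
Eq.~(\ref{neg}):
\begin{align*}
\av{\xi^{-3}}&\le\frac{3\nu^3}{2}\int_0^\infty(1+z)^{-\nu}
\Bigl[1+\frac1{1+z}-\frac{2\ln(1+z)}{z}\Bigr]dz\\
&=\frac{3\nu^3}{2}\Bigl[\frac1{\nu-1}+\frac1\nu-2\psi'(\nu)\Bigr],
\end{align*}
where $\psi$ is the digamma function. The standard inequality
$\psi'(\nu)>\frac1\nu+\frac1{2\nu^2}+\frac1{6\nu^3}-\frac1{30\nu^5}$ gives
\begin{equation}
\av{\xi^{-3}}\le1+\frac{3}{2(\nu-1)}+\frac1{10\nu^2}\le\frac{\nu+1}{\nu-1}.
\label{negnu}
\end{equation}

Fix $L_0>0$, and call the parameters \emph{regular} if $\beta>1$ or $L\ge L_0$.
With a constant that may depend on $L_0$,
\begin{equation}
\av{\xi^{-3}}\le C\qquad\text{for regular parameters}. \label{reg}
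\end{equation}
If $\beta>1$ or $\nu\ge2$, this follows from Eq.~(\ref{negnu}) and
$\nu\ge\beta$. Otherwise Eq.~(\ref{simple}) gives $L_0\le L<4/\beta$, and there
are two cases. For $\Theta\ge1/2$, Eq.~(\ref{order}) bounds $\sigma^2$ from
below, and we insert Eq.~(\ref{lap}) and $D\le\sigma^2w^3/3$ in
Eq.~(\ref{neg}). For $\Theta<1/2$ we have $N\beta<8$, so Eq.~(\ref{eig}) gives
$a_k>1/48$ for all $k$. Then $D\le48^3\sigma^2\ln(1+w/48)$, and
Eqs.~(\ref{lap}) and (\ref{neg}) again give the bound.

\section{Statistical mixing}

As in~\cite{aq}, we keep $\beta$ and $\gamma$ fixed and take
$1/B_0=G_\alpha/\kappa_0$, with $\alpha,\kappa_0>0$. The value of $B_0$ is
constant within a window, and the process is stationary given $B_0$. A single
observation then has the law $Q_{\alpha,\beta,\kappa_0}$. Here
$Q_{\alpha,\nu,\kappa}$ is the $q$-Gamma law of $\kappa G_\nu/G_\alpha$, with
PDF
\begin{equation}
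\frac{\Gamma(\alpha+\nu)}{\Gamma(\alpha)\Gamma(\nu)}\,
\frac{\kappa^\alpha x^{\nu-1}}{(\kappa+x)^{\alpha+\nu}}. \label{qg}
\end{equation}

\subsection{Aggregation after mixing}

By Eq.~(\ref{S}), the mixed sum has the law $P_N$ of
$N\beta\kappa_0S/G_\alpha$. Replacing $S$ by $Y_b$, in the manner of
Satterthwaite and Box, gives
\begin{equation}
Q_N=Q_{\alpha,\nu,\kappa},\qquad \nu=\frac{\beta N^2}{t_2},\qquad
\kappa=\frac{\kappa_0t_2}{N}. \label{QN}
\end{equation}
The moments are matched before mixing, so no moment of $P_N$ needs to exist.

We use three measures of error. The Kolmogorov distance $\dK(P,Q)$ is the
supremum of $|P(E)-Q(E)|$ over half-lines $E$. The total variation distance
$\dV$ is the supremum over all Borel sets. The relative tail error is
\[
\dR(P,Q)=\sup_{x>0}\left|\frac{P((x,\infty))}{Q((x,\infty))}-1\right|.
\]
Both $\dV$ and $\dR$ are at least $\dK$. Define
\begin{equation}
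\varepsilon=\Theta\,\min\bigl\{L^{\min(\beta,1)},\,L^{-2}\bigr\}. \label{eps}
\end{equation}

Our main result is the following. \emph{For all $\alpha,\beta>0$ there is a
constant $C=C(\alpha,\beta)$ such that, for all $N\ge2$, $0\le\Theta\le1$ and
$\kappa_0>0$, and for $d=\dK$, $\dV$ or $\dR$,}
\begin{equation}
C^{-1}\varepsilon\ \le\ \inf_{\alpha',\nu',\kappa'>0}
\dK(P_N,Q_{\alpha',\nu',\kappa'})\ \le\ d(P_N,Q_N)\ \le\ C\varepsilon .
\label{main}
\end{equation}

At $\Theta=0$ and $\Theta=1$, the variable $S$ is Gamma distributed, so
$P_N=Q_N$ and $\varepsilon=0$. These are the two exact cases of~\cite{aq}, and
Eq.~(\ref{main}) shows that there are no others. We now prove it for
$0<\Theta<1$. By Eq.~(\ref{order}), $\varepsilon\asymp\sigma^2$ for regular
parameters.

\subsection{Upper bounds}
\label{upper}

The three errors are invariant under a common rescaling, so we set
$N\beta\kappa_0=1$. The PDF of $s/G_\alpha$ is
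$k(x|s)=s^\alpha x^{-\alpha-1}e^{-s/x}/\Gamma(\alpha)$. It satisfies
\[
s^j\partial_s^jk=\ell_j(s/x)\,k,\qquad
\ell_j(z)=z^{j-\alpha}e^z\frac{d^j}{dz^j}\bigl(z^\alpha e^{-z}\bigr).
\]
The $\ell_j$ are polynomials, and normalization of $k$ implies
$\av{\ell_j(G_\alpha)}=0$ for $j\ge1$. Thus, for any Borel set $E$, the
function $f(s)={\rm Prob}(s/G_\alpha\in E)$ obeys
\begin{equation}
|s^jf^{(j)}(s)|\le\tfrac12\av{|\ell_j(G_\alpha)|},\qquad j\ge1. \label{der}
\end{equation}
Differentiation in the scale is a standard device for scale
mixtures~\cite{fus}. For $E=(x,\infty)$ we have $f(s)=H(s/x)$, where $H$ is the
distribution function of $G_\alpha$. In this case $s^3f'''(s)=z^3H'''(z)$ with
$z=s/x$.

Equation~(\ref{id}) now gives $d_i(P_N,Q_N)\le K_i\,\sigma^2\av{\xi^{-3}}$ for
$i={\rm K},{\rm V}$, where
\begin{equation}
K_{\rm K}=\max_{z>0}
\frac{z^\alpha e^{-z}\,|(z-\alpha+1)^2-\alpha+1|}{3\,\Gamma(\alpha)},\qquad
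K_{\rm V}=\frac{\av{|\ell_3(G_\alpha)|}}{6}. \label{K}
\end{equation}
For regular parameters this is at most $C\varepsilon$, by Eq.~(\ref{reg}).
Whenever $\nu>1$, Eqs.~(\ref{simple}) and (\ref{negnu}) make the bound
explicit:
\begin{equation}
d_i(P_N,Q_N)\le K_i\,\frac{\nu+1}{\nu-1}\,\sigma^2
\le\frac{\nu+1}{\nu-1}\,\frac{2K_i\,\Theta}{\beta^2N^2(1-\Theta)^2}.
\label{explicit}
\end{equation}

The constants $K_i$ cannot be reduced. Along any sequence with $L\to\infty$,
Eq.~(\ref{eig}) gives $b\le a_1\to0$, so $\xi\to1$ in probability. By
Eq.~(\ref{negnu}) and Scheff\'e's lemma, $\av{|\xi^{-3}-1|}\to0$. Therefore
$\av{f'''(\xi)}\to f'''(1)$ for every fixed $E$. Choose the half-line that
attains $K_{\rm K}$, or the set $E=\{x:\ell_3(1/x)>0\}$. This gives
\begin{equation}
d_i(P_N,Q_N)=\frac{2K_i\,\Theta}{\beta^2L^2}\,[1+o(1)]
\qquad(L\to\infty), \label{sharp}
\end{equation}
uniformly in $\Theta$.

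For the relative error take $f(s)=H(s/x)/H(1/x)$. Since $H(z)$ increases and
$z^{-\alpha}H(z)$ decreases,
\[
\min\{1,s^\alpha\}\le f(s)\le\max\{1,s^\alpha\}.
\]
The ratios $z^jH^{(j)}(z)/H(z)$ are continuous and have finite limits at $0$
and $\infty$. Hence $|s^jf^{(j)}(s)|\le C(1+s^\alpha)$ for $j\le3$, uniformly in
$x$. The Paley--Zygmund inequality gives
\[
\av{f(Y_b)}\ge2^{-\alpha}\,{\rm Prob}(Y_b>1/2)\ge\frac{2^{-\alpha-2}}{1+1/\beta}.
\]
The ratio in the definition of $\dR$ equals $\av{f(S)}/\av{f(Y_b)}$. For
regular parameters, Eqs.~(\ref{id}) and (\ref{reg}) therefore give
$\dR\le C\sigma^2\av{\xi^{-3}+\xi^{\alpha-3}}\le C\varepsilon$.

Taking $L_0=1/2$, it remains to treat $\beta\le1$ and $L\le1/2$, where
$\varepsilon\asymp L^\beta$. Separate the leading mode:
\begin{equation}
S=p_1Y_{1/\beta}+\tau W,\qquad \tau=1-p_1. \label{split}
\end{equation}
Here $W>0$ is independent of $Y_{1/\beta}$ and has mean $1$. Its $j$th cumulant
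is at most $(j-1)!\,\beta^{1-j}$, because $p_k\le\tau$ for $k\ge2$. From
$\tau\le1-\sum p_k^2\le2\tau$ and Eqs.~(\ref{short}) and (\ref{order}), we get
$\tau\le L$ and $\tau\asymp L$.

Let $\omega(s)=1+s^r$ for a fixed integer $r\ge\alpha$. Let $g$ be the PDF of
$p_1Y_{1/\beta}$, extended by zero to negative arguments. Since $\beta\le1$,
$g$ decreases on $(0,\infty)$. Thus, for $v>0$,
\begin{align*}
\int_0^\infty\omega(s)\,|g(s-v)-g(s)|\,ds
&=2\int_0^v\omega g\,ds+\int_0^\infty[\omega(s+v)-\omega(s)]\,g(s)\,ds\\
&\le C(v^\beta+v^r).
\end{align*}
Averaging over $v=\tau W$ shows that the PDF of $S$ is within $CL^\beta$ of $g$
in the $L^1$ norm with weight $\omega$.

The shape and scale of $g$ are $(\beta,p_1/\beta)$, and those of $Y_b$ are
$(\nu,b)$. By Eq.~(\ref{short}) the two pairs lie in a fixed compact subset of
$(0,\infty)^2$ and differ by at most $CL$. On such a set the Gamma PDF is a
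Lipschitz function of its parameters in the weighted norm. Hence
\[
|\av{f(S)}-\av{f(Y_b)}|\le CL^\beta\qquad\text{whenever }|f|\le\omega .
\]
All the test functions used above satisfy $|f|\le\omega$. This completes the
upper bound in Eq.~(\ref{main}).

\subsection{Lower bound}

We must show that refitting the three parameters cannot cancel the error.
Suppose that it can. Then there are pairs $(N_n,\Theta_n)$, with aggregated
laws $P^{(n)}$, and $q$-Gamma laws $Q^{(n)}$ such that
\begin{equation}
\dK(P^{(n)},Q^{(n)})=o(\varepsilon_n). \label{contra}
\end{equation}
The distance tends to zero because $\varepsilon_n\le1$. We pass to subsequences
freely.

Put $c=1/\alpha$, and rescale so that $P^{(n)}$ is the law of $S_n/Y_c$. Write
$Q^{(n)}$ as the law of $m_nY_{b'_n}/Y_{c'_n}$, with parameter vector
$\mathbf v_n=(m_n,b'_n,c'_n)$. The law (\ref{QN}) corresponds to
$\mathbf v_n^*=(1,b_n,c)$. We shall use the Mellin transform
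\[
M(s,b)=\av{Y_b^s}=b^s\,\frac{\Gamma(1/b+s)}{\Gamma(1/b)},\qquad M(s,0)=1 .
\]

\paragraph{Convergence of the parameters.}
We may assume that $b_n\to b\in[0,1/\beta]$, and that $S_n$ converges to some
$S_\infty$ in law and with all positive moments. Equation~(\ref{lap}) excludes
an atom of $S_\infty$ at zero. Then $Q^{(n)}$ converges to the law of
$S_\infty/Y_c$.

The recurrence for the Gamma function gives $|M(it,b)|\le(1+b^2t^2)^{-1/2}$. If
$b'_n$ or $c'_n$ were unbounded, the characteristic function of $\ln x$ under
$Q^{(n)}$ would tend to zero for all $t\ne0$ along a subsequence, which is
impossible. So both are bounded, and by tightness $\ln m_n$ is bounded too. In
the limit,
\[
S_\infty/Y_c=mY_{b'}/Y_{c'}\quad\text{in law},\qquad m>0,\quad b',c'\ge0 .
\]
For $s>0$, the moment of order $s$ is finite on the left exactly when $sc<1$,
and on the right exactly when $sc'<1$. Hence $c'=c$. Since $M(-it,c)$ never
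vanishes, we can cancel it and obtain $S_\infty=mY_{b'}$ in law. Comparing the
first three cumulants gives
\begin{equation}
\mathbf v_n\to(1,b,c),\qquad \mathbf v_n^*\to(1,b,c),\qquad\sigma_n\to0 .
\label{conv}
\end{equation}
Along a subsequence, either the parameters are regular for a fixed $L_0$, or
$\beta\le1$ and $L_n\to0$.

\paragraph{Regular parameters.}
Here $\varepsilon_n\asymp\sigma_n^2$. By Eq.~(\ref{reg}) and the bounds on
positive moments, we may assume that $\xi_n\to\xi_\infty>0$ in law. By Fatou's
lemma, $\av{\xi_\infty^{\,r}}<\infty$ for all $r\ge-3$. With
$\Delta_n=\sigma_n^2+|\mathbf v_n-\mathbf v_n^*|$, we may also assume
\begin{equation}
\Delta_n^{-1}\bigl(\sigma_n^2,\ \mathbf v_n-\mathbf v_n^*\bigr)
\to(u_0,u_1,u_2,u_3)\ne0 . \label{dir}
\end{equation}

The $q$-Gamma law with parameters $\mathbf v=(m,b,c)$ has Mellin transform
$\varphi(s,\mathbf v)=m^sM(s,b)M(-s,c)$. Let $\varphi_n$ be the Mellin
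transform of $P^{(n)}$. For imaginary $s$, Eq.~(\ref{id}) with $f(y)=y^s$ reads
\begin{equation}
\varphi_n(s)-\varphi(s,\mathbf v_n^*)
=\frac{\sigma_n^2}{3}\,M(-s,c)\,s(s-1)(s-2)\av{\xi_n^{\,s-3}}. \label{m1}
\end{equation}
On the other hand,
\begin{equation}
\partial_b\ln M(s,b)=\frac sb-\frac{\psi(1/b+s)-\psi(1/b)}{b^2}. \label{dM}
\end{equation}
By the asymptotic expansion of $\psi$, this tends to $s(s-1)/2$ as $b\to0$,
locally uniformly in $s$. Thus $\varphi$ is continuously differentiable in
$\mathbf v$ up to the boundary $b=0$. Uniformly for bounded imaginary $s$,
\begin{equation}
\varphi(s,\mathbf v_n)-\varphi(s,\mathbf v_n^*)
=(\mathbf v_n-\mathbf v_n^*)\cdot\nabla_{\mathbf v}\varphi(s,(1,b,c))
+o(\Delta_n). \label{m2}
\end{equation}

Let $\chi(t)$ be smooth and compactly supported. Then
$h(x)=\int\chi(t)x^{it}dt$ is a Schwartz function of $\ln x$, and so has bounded
variation. Integration by parts and Eq.~(\ref{contra}) give
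\[
\int\chi(t)\,[\varphi_n(it)-\varphi(it,\mathbf v_n)]\,dt
=\int h\,d(P^{(n)}-Q^{(n)})=o(\Delta_n).
\]
Insert Eqs.~(\ref{m1}) and (\ref{m2}) and divide by $\Delta_n$. The term from
Eq.~(\ref{m1}) has the form
$(\sigma_n^2/\Delta_n)\av{\xi_n^{-3}h_1(\ln\xi_n)}$, with a fixed Schwartz
function $h_1$. We may pass to the limit in it, because $\av{\xi_n^{-3}}\le C$
and $h_1$ vanishes at $\pm\infty$. As $\chi$ is arbitrary, we obtain on the
imaginary axis
\begin{multline}
\frac{u_0}{3}\,s(s-1)(s-2)\av{\xi_\infty^{\,s-3}}\\
=M(s,b)\bigl[u_1s+u_2\,\partial_b\ln M(s,b)+u_3\,\partial_c\ln M(-s,c)\bigr].
\label{tangent}
\end{multline}

Both sides are meromorphic for ${\rm Re}\,s>0$ and continuous up to the
imaginary axis. By the reflection principle they agree on the whole half-plane.
There $M(s,b)$ has no zeros, and every term is analytic except
$\partial_c\ln M(-s,c)$. By Eq.~(\ref{dM}), that term has a pole at $s=\alpha$.
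Hence $u_3=0$.

Now $M(1,b)=1$ and $M(2,b)=1+b$ for all $b$. Evaluating Eq.~(\ref{tangent}) at
$s=1$ gives $u_1=0$. Then $s=2$ gives $u_2=0$, and $s=3$ gives $u_0=0$. This
contradicts Eq.~(\ref{dir}).

\paragraph{Short windows with $\beta\le1$.}
Here $\varepsilon_n\asymp\tau_n^\beta$ and $b=1/\beta$, and the obstruction
lies near the origin. In Eq.~(\ref{split}) we may assume that $W_n\to W_\infty$
in law. Second moments are bounded, so $\av{W_\infty}=1$.

The distribution function of $G_\beta$ at $z$ is at most
$z^\beta/\Gamma(\beta+1)$, and is asymptotic to this as $z\to0$. Conditioning
on $Y_c$ and $W_n$, and using dominated convergence, we get for $y>0$
\[
\tau_n^{-\beta}P^{(n)}\bigl((0,y\tau_n]\bigr)\to
\frac{(\beta y)^\beta}{\Gamma(\beta+1)}\,J(y),\qquad
J(y)=\av{(Y_c-W_\infty/y)_+^\beta}.
\]
The variable $Y_c$ has support $[0,\infty)$, and $W_\infty$ is positive with
positive probability. Therefore $J(2)>J(1)>0$, and Eq.~(\ref{contra}) implies
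\[
\frac{Q^{(n)}((0,2\tau_n])}{Q^{(n)}((0,\tau_n])}\to
2^\beta\,\frac{J(2)}{J(1)}>2^\beta .
\]
But by Eq.~(\ref{conv}) the parameters of $Q^{(n)}$ in Eq.~(\ref{qg}) have
finite positive limits, and its shape $1/b'_n$ tends to $\beta$. The same ratio
must then tend to $2^\beta$. This contradiction completes the proof of
Eq.~(\ref{main}).

\subsection{Hypergeometric refinement}

To improve on the order $L^{-2}$ one must leave the $q$-Gamma family. The
replacement of $S$ by $Y_b$ is the one-point Gauss rule for the measure
$\sum_kp_k\delta_{a_k}$, which suggests using the two-point rule. The link
between quadrature, Pad\'e approximants and Gamma approximations is
known~\cite{hk,hack,cc}. We add a total variation bound for the mixed sum.

The two-point rule has nodes $0<b_1<b_2$ and positive weights $q_1,q_2$, and it
is exact for cubic polynomials. Its node polynomial $\Pi(a)=(a-b_1)(a-b_2)$
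minimizes $\Omega=\sum_kp_k\Pi(a_k)^2$ among monic quadratics. Comparison with
$(a-a_1/2)^2-a_1^2/8$, together with Eq.~(\ref{eig}), gives
\[
\Omega\le a_1^4/64\le4/(\beta L)^4 .
\]

Put $\beta_j=q_j/b_j$, $\mu=\beta_1+\beta_2$ and
$\widehat S=b_1G_{\beta_1}+b_2G_{\beta_2}$. Let $\widehat P_N$ be the law of
$N\beta\kappa_0\widehat S/G_\alpha$. The variable $\widehat S$ is a mixture of
the variables $b_1G_{\mu+n}$, $n\ge0$, with weights
$(b_1/b_2)^{\beta_2}(\beta_2)_n(1-b_1/b_2)^n/n!$~\cite{mos,dr}. Summing the
corresponding PDFs (\ref{qg}), with $\kappa_j=N\beta\kappa_0b_j$ for $j=1,2$,
gives the PDF of $\widehat P_N$:
\begin{equation}
\frac{\Gamma(\alpha+\mu)}{\Gamma(\alpha)\Gamma(\mu)}
\Bigl(\frac{\kappa_1}{\kappa_2}\Bigr)^{\beta_2}
\frac{\kappa_1^\alpha x^{\mu-1}}{(\kappa_1+x)^{\alpha+\mu}}\;
{}_2F_1\Bigl(\alpha+\mu,\beta_2;\mu;
\frac{(\kappa_2-\kappa_1)x}{\kappa_2(\kappa_1+x)}\Bigr). \label{hyp}
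\end{equation}
For $N=2$ we have $\Omega=0$ and $\widehat S=S$. In that case
Eq.~(\ref{hyp}) is exact, and is another form of the PDF found in~\cite{aq}.

Suppose $\Omega>0$. As a function of $a$, $1/(1+av)$ differs from a cubic
polynomial by
\[
\frac{\Pi(a)^2\,v^4}{(1+av)(1+b_1v)^2(1+b_2v)^2}.
\]
Use this remainder in place of the one in Eq.~(\ref{D}). The steps leading to
Eq.~(\ref{id}) then give
\[
\av{f(S)}-\langle f(\widehat S)\rangle
=\frac{\Omega}{5}\,\langle f^{(5)}(\hat\xi)\rangle,\qquad
\hat\xi=\widehat S_T+\widehat U\,(b_1G_2+b_2G_2'+\widehat AG_1).
\]
Here $\widehat S_t$ has Laplace exponent $t\Phi_S+(1-t)\Phi_{\widehat S}$,
$\widehat U$ has density $5v^4$ on $(0,1)$, and $\widehat A=a_k$ with
probability $p_k\Pi(a_k)^2/\Omega$.

The remainder is nonnegative, so $\Phi_S\ge\Phi_{\widehat S}$.
Equation~(\ref{D}), applied to the two-point measure, gives
$\Phi_{\widehat S}\ge\Phi_b$. Hence the Laplace transform of $\hat\xi$ is at
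most that of $Y_b$, and $\langle\hat\xi^{-5}\rangle\le\av{Y_b^{-5}}$. With
Eq.~(\ref{der}) we conclude that, for $\nu>5$,
\begin{equation}
\dV(P_N,\widehat P_N)\le\frac{2\av{|\ell_5(G_\alpha)|}}{5\,(\beta L)^4}\;
\frac{\nu^5\,\Gamma(\nu-5)}{\Gamma(\nu)} . \label{four}
\end{equation}
The last factor tends to $1$ as $L\to\infty$.

\section{Application to traded volume}

For the $30$-minute volume of the Brazilian exchange BOVESPA, Ref.~\cite{aq}
reports $(\alpha,\beta,\kappa_0)=(7.11,\,3.90,\,1.45)$ and
$\gamma\Delta t=1.5$, so that $\Theta\simeq0.223$. We insert these published
values in our formulas. No new data or simulations are involved.

The stationary points in the definition of $K_{\rm K}$ are the roots of the
cubic $\ell_3$. The maximum occurs at $z\simeq12.03$, where
$K_{\rm K}\simeq3.11$. For $N=2$ and $N=3$, Eq.~(\ref{traces}) gives
$\nu\simeq6.38$ and $8.79$, and $\sigma^2\simeq2.85\times10^{-3}$ and
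$2.34\times10^{-3}$. For $N\ge4$, Eq.~(\ref{simple}) gives $\nu>9.9$. From
Eq.~(\ref{explicit}),
\[
\dK(P_2,Q_2)<0.013,\qquad \dK(P_3,Q_3)<0.010,\qquad
\dK(P_N,Q_N)<\frac{0.19}{N^2}\quad(N\ge4).
\]

The Kolmogorov distances reported in~\cite{aq} between the data and the fitted
$q$-Gamma laws are $0.016$ at $30$ minutes and $0.014$ at one hour. At every
aggregation scale, the model therefore departs from the $q$-Gamma family by
less than the residuals of those fits.

This statement concerns the model and does not test it. At one hour,
Eq.~(\ref{QN}) gives the parameters $(7.11,\,6.38,\,1.77)$ with no further
adjustment. The regression in~\cite{aq} gave $(7.97,\,6.97,\,1.82)$. The values
are comparable, although they differ by more than the quoted regression errors.

The direction of the error for very large volumes can also be found. The ratio
of the exceedance probabilities of $P_N$ and $Q_N$ tends to
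$\av{S^\alpha}/\av{Y_b^\alpha}$ as $x\to\infty$. By Eq.~(\ref{id}),
\[
\av{S^\alpha}-\av{Y_b^\alpha}
=\frac{\sigma^2}{3}\,\alpha(\alpha-1)(\alpha-2)\av{\xi^{\alpha-3}} .
\]
For $\alpha>2$, as in all the markets discussed in~\cite{aq}, $Q_N$ therefore
underestimates the far tail. By Eq.~(\ref{main}), the relative shortfall is
$O(\varepsilon)$.

\section{Concluding remarks}

We have determined the order of the failure of closure of the $q$-Gamma law in
mixed Feller diffusion, for all windows and correlations. It is largest when
the window contains about one correlation time. For long windows it is
$\Theta L^{-2}$. For short windows it is $L$ if $\beta\ge1$, when the diffusion
cannot reach the origin, and $L^\beta$ if $\beta<1$, when it can. The
parameters (\ref{QN}), which leave the tail exponent unchanged, are optimal up
to a constant factor. The hypergeometric PDF (\ref{hyp}) is exact for two terms
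and has error $O(L^{-4})$ for long windows.

Two limitations should be noted. The constant in the lower bound comes from a
compactness argument and is not explicit, unlike those in
Eqs.~(\ref{explicit}), (\ref{sharp}) and (\ref{four}). Also, as in the original
model, the mixing parameter is constant within a window. Windows that span
several of its updates require a model for its dynamics and are not covered
here.

\end{document}
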